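\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\per}{per}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\softO}{\widetilde{O}}
\spnewtheorem{algorithm}[theorem]{Algorithm}{\bfseries}{\itshape}

\title{Explicit Coleman Integrals of Arbitrary Length on Hyperelliptic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic algorithm for iterated Coleman integrals of any length $k$ on hyperelliptic curves of good reduction. For bounded genus, or merely bounded $p$-rank, its running time is $p^{1/2}$ times a polynomial in $k$, $\log p$ and the other parameters. Earlier algorithms are exponential in $k$. We also show that no algorithm is polynomial in both the length and the genus, unless the permanent has circuits of polynomial size.
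\end{abstract}

\section{Introduction}

A Coleman integral between different residue discs cannot be found by integrating one power series. It is determined instead by its behaviour under Frobenius \cite{Col,CdS}, and to compute it one must turn this behaviour into equations. Balakrishnan, Bradshaw and Kedlaya \cite{BBK} did so for single integrals on hyperelliptic curves of good reduction. On a curve of genus $g$ over $\Q_p$, at working precision $n$, their algorithm takes time
\begin{equation}\label{old}
\softO(pg^2n^2+g^3n\log p).
\end{equation}

They also outlined a method for iterated integrals of length $k$, which arise in nonabelian Chabauty \cite{Kim}. It was developed by Balakrishnan \cite{Bal} and underlies recent computations of triple integrals \cite{BBD}. It solves a linear system in $(2g)^k$ unknowns even when only one integral is wanted, and \cite[\S5.1]{BBK} asks for a way to reduce this growth. Single integrals can now be computed on general curves and over general $p$-adic fields \cite{BT,CK}. For large $p$, Best \cite{Best} has used Harvey's method \cite{Har} to replace \eqref{old} by $\softO(p^{1/2}g^\omega n^{5/2}+g^4n^4\log p)$, where $\omega$ is the exponent of matrix multiplication. To our knowledge, the published algorithms for general integrals of length $k\ge2$ are all at least linear in $p$.

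This paper extends the complexity theorem of \cite{BBK} to integrals of every length. We work over an unramified extension of $\Q_p$ of degree $a$, with $p$ any odd prime, and obtain the following results.

\begin{itemize}
\item
\textit{Integrals of any length.}
An integral of length $k$ can be computed modulo $p^n$ in time
\[
p^{1/2}\left(an\binom{k+g}{k}\log p\right)^{O(1)}
\]
(Theorem~\ref{main}). For fixed genus this is polynomial in $k$. The same algorithm is polynomial in $k$ and $g$ together if the $p$-rank is bounded.

\item
\textit{A lower bound.}
One would like an algorithm polynomial in $k$ and $g$ for all curves. Any such algorithm would give circuits of polynomial size for the permanent, even if it were allowed time polynomial in $p$ (Theorem~\ref{hard}).

\item
\textit{Single integrals.}
In the setting of \cite{BBK}, both terms of \eqref{old} can be lowered (Proposition~\ref{single}). When $p$ does not divide the order of the Jacobian over $\F_p$, the new bound is $\softO(pgn^2+pg^2+(g^2n+g^3)\log p)$.
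\end{itemize}

The idea of the algorithm is to encode one integral as a unipotent connection of rank $k+1$, and to pull this connection back by Frobenius many times. The rank never grows. The resulting sequence of values satisfies a short linear recurrence, from which the integral can be read off.

Several ingredients are known. Polynomials in Frobenius appear in Coleman's original construction. The interpretation by unipotent connections is Besser's \cite{Bes}, the universal connection appears in \cite{Kim}, and a Frobenius structure in length two is computed in \cite{BDMTV}. Our Frobenius lift is of the type used by Besser, Escriva and de Jeu \cite{BEJ}, and our residue formula is a noncommutative version of their cup product method. As in \cite{Har,Best}, the exponent $1/2$ comes from the baby-step giant-step evaluation of recurrences \cite{CC}.

\section{Coleman's theory of iterated integrals}

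Let $p$ be an odd prime and $q=p^a$. Let $K$ be the unramified extension of $\Q_p$ of degree $a$, with ring of integers $\cO$ and Frobenius automorphism $\sigma$. Let $f\in\cO[x]$ be monic of degree $2g+1\ge3$ and separable modulo $p$. Write $Y$ for the affine curve $y^2=f(x)$, and $X=Y\cup\{\infty\}$ for its smooth completion. Put
\[
\omega_i=\frac{x^i\,dx}{2y}\qquad(0\le i<2g).
\]
Let $A^\dagger$ be the ring of functions $b(x)+c(x)y$, where $b,c\in K[[x]]$ converge on a disc of radius greater than $1$. A $\sigma$-linear Frobenius lift $\phi$ on $A^\dagger$ acts on $Y(\cO)$ by the rule $\sigma(h(\phi P))=\phi(h)(P)$.

We use two nilpotent algebras, and $\fn$ will denote either one. The first consists of the strictly upper triangular matrices over $K$ with rows and columns indexed by $0,\dots,k$. It is graded by distance from the diagonal. The second is the augmentation ideal $I$ of the graded algebra
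\[
U=K\langle Z_0,\dots,Z_{2g-1}\rangle/(\text{words of length}>k).
\]
On both, $\sigma$ and $\phi$ act coefficientwise. The valuation $v_p$ of a matrix, tuple or polynomial is the least valuation of a coefficient.

For $\Omega\in\fn\otimes A^\dagger\omega_0$ and $P,Q\in Y(\cO)$, we collect the iterated Coleman integrals into the \emph{transport}
\[
T_\Omega(P,Q)=1+\int_P^Q\Omega+\int_P^Q\Omega\,\Omega+\cdots\in1+\fn .
\]
Our convention is that $dT_\Omega=T_\Omega\,\Omega$ as a function of $Q$. We need the following properties \cite{Col,CdS,Bes}.

\begin{theorem}[Coleman]\label{coleman}
\begin{enumerate}
\item[(a)] We have $T_\Omega(P,Q)T_\Omega(Q,Q')=T_\Omega(P,Q')$. Within one residue disc, $T_\Omega$ is given by integrating power series.
\item[(b)] If $G\in1+\fn\otimes A^\dagger$ satisfies $dG=G\Omega-\Omega'G$, then
\[
T_\Omega(P,Q)=G(P)^{-1}\,T_{\Omega'}(P,Q)\,G(Q).
\]
\item[(c)] We have $T_{\phi^*\Omega}(P,Q)=\sigma(T_\Omega(\phi P,\phi Q))$.
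\end{enumerate}
\end{theorem}

We also need some facts about cohomology. Part (a) below is standard \cite{Ked}. Part (b) is due to Edixhoven and is proved in \cite[\S\S3--5]{vdB}.

\begin{proposition}\label{cohom}
\begin{enumerate}
\item[(a)] The $\omega_i$ form a basis of $A^\dagger\omega_0/dA^\dagger$. The eigenvalues $\alpha_1,\dots,\alpha_{2g}$ of $(\phi^a)^*$ on this space are the Frobenius eigenvalues of the reduction of $X$. In particular, they are algebraic integers of complex absolute value $q^{1/2}$.
\item[(b)] Put $\mu=\lfloor\log_p(2g-1)\rfloor$. The first crystalline cohomology of the reduction is a $\phi^*$-stable lattice lying between $\bigoplus_ip^\mu\cO\omega_i$ and $\bigoplus_i\cO\omega_i$.
\end{enumerate}
\end{proposition}

Let $M$ be the matrix with $\phi^*\omega_i=\sum_jM_{ij}\omega_j$ in cohomology. Number the eigenvalues so that the $p$-adic units are $\alpha_1,\dots,\alpha_\rho$; thus $\rho\le g$ is the $p$-rank. Using multi-indices $e\in\Z_{\ge0}^\rho$, set
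\[
R(z)=\prod_{1\le|e|\le k}(z-\alpha^e)\in\Z_p[z],\qquad D=\binom{k+\rho}{k},\qquad m=v_p(R(1)).
\]
Then $\deg R=D-1$, and $m$ is finite by (a). For $k=a=1$ we have $m=v_p(\det(1-M))$, as in \cite{BBK}.

\section{Explicit iterated integrals for hyperelliptic curves}

For a tuple $B=(B_0,\dots,B_{2g-1})$ in $\fn$, put $\Omega_B=\sum_iB_i\omega_i$. Let $\ev_B$ be the $K$-algebra homomorphism on $U$ sending $Z_i$ to $B_i$.

Our goal is to compute $\int_P^Q\eta_1\cdots\eta_k$, where $\eta_l=\sum_ic_{li}\omega_i$ with $c_{li}\in\cO$. Let $B_i$ be the matrix with $c_{li}$ in position $(l-1,l)$ for each $l$, and zeros elsewhere. The integral is then the $(0,k)$ entry of $T_{\Omega_B}(P,Q)$.

\subsection{A lift of Frobenius}\label{lift}

Choose $b_0,b_1\in\cO[x]$ with $b_0f^\sigma+b_1(f^\sigma)'=1$, $\deg b_0<2g$ and $\deg b_1\le2g$. In this subsection they are always evaluated at $x^p$. Let $E$ be an indeterminate, and consider the equation
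\[
f^\sigma(x^p-b_1\zeta)=(f^\sigma(x^p)-E)(1+b_0\zeta/2)^2 .
\]
By Taylor expansion it has the form $\zeta=E(1+b_0\zeta/2)^2+\sum_{j\ge2}c_j\zeta^j$, where $c_j\in\cO[x^p]$ has degree at most $6g(j-1)$ in $x^p$. It therefore has a unique solution $\zeta\in E\cO[x^p][[E]]$. By induction, the coefficient of $E^s$ in $\zeta$ has degree at most $6g(s-1)$ in $x^p$.

Now specialize $E$ to $f^\sigma(x^p)-f(x)^p$, which is divisible by $p$. The degree bound shows that $\zeta$ converges in $A^\dagger$, and we obtain a Frobenius lift
\[
\phi(x)=x^p-b_1\zeta,\qquad\phi(y)=y^p(1+b_0\zeta/2).
\]
It commutes with the hyperelliptic involution $\iota$. On the $\cO$-points of each residue disc of $Y$ it is a contraction, with ratio at most $1/p$. Hence each disc contains a unique fixed point, which can be found by iteration.

\subsection{Expansions at infinity}

Put $w=t^{4g+2}f(t^{-2})\in1+t^2\cO[t^2]$. We use the parameter $t$ at $\infty$ for which $x=t^{-2}$ and $y=t^{-2g-1}w^{1/2}$. This embeds $A^\dagger$ in the Robba ring $\cR$ of Laurent series converging on some annulus $r<|t|<1$. The lift $\phi$ extends to $\cR$ by
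\[
\phi(t)=t^pu,\qquad u=(1-b_1\zeta/x^p)^{-1/2}.
\]
Indeed, this substitution sends $x$ to $\phi(x)$, and it sends $y$ to the square root of $f^\sigma(\phi(x))$ which is congruent to $y^p$ modulo $p$.

For $Q=(x_Q,y_Q)\in Y(\cO)$, let $\xi_Q=\frac{y+y_Q}{x-x_Q}\,\omega_0$. Its only pole on $Y$ is at $Q$, and is simple with residue $1$. We have
\begin{equation}\label{forms}
\omega_i=-t^{2g-2-2i}w^{-1/2}\,dt,\qquad
\xi_Q=-\frac{1+y_Qt^{2g+1}w^{-1/2}}{1-x_Qt^2}\,\frac{dt}t .
\end{equation}
Let $\Res$ denote the coefficient of $dt/t$. By the residue theorem and continuity,
\begin{equation}\label{res}
\Res(h\omega_i)=0,\qquad\Res(h\xi_Q)=-h(Q)\qquad(h\in A^\dagger).
\end{equation}

Write $\int\omega_i$ for the primitive in $K((t))$ with no constant term, and put $\Pi_{il}=\Res(\omega_l\int\omega_i)$. By \eqref{forms}, this is $0$ if $i+l<2g-1$ and is $1/(2g-1-2i)$ if $i+l=2g-1$. All entries have valuation at least $-\mu$. Thus $\Pi$ is invertible, and $v_p(\Pi^{-1})\ge-2g\mu$.

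\begin{lemma}\label{local}
For each $B$ there are unique $\nu_B\in\fn$ and $H_B\in1+\fn((t))$ such that $H_B-1$ has no constant term and
\[
dH_B=H_B\Omega_B-\nu_BH_B\,dt/t .
\]
The degree $j$ part of $H_B^{\pm1}$ has a pole of order at most $2gj$. For $B=Z$ and any $b\ge0$, both $\nu_Z$ and the coefficients of $t^i$ in $H_Z^{\pm1}$ with $i\le b$ have valuation at least $-k\log_p(b+2gk)$.
\end{lemma}
\begin{proof}
In degree $j$ the equation reads
\[
dH_j+\nu_j\frac{dt}t=(H\Omega_B)_j-\sum_{0<i<j}\nu_iH_{j-i}\frac{dt}t .
\]
The right side involves only lower degrees. This determines $\nu_j$ and $H_j$, and bounds the pole orders.

Take $B=Z$ and $\lambda=\log_p(b+2gk)$. By induction on $j$, we have $v_p(\nu_j)\ge-(j-1)\lambda$, and the coefficients of $t^i$ in $H_j$ with $i\le b+2g(k-j)$ have valuation at least $-j\lambda$. Indeed, only coefficients already bounded are involved, followed by one division by an integer of absolute value at most $b+2gk$. The same coefficients suffice to compute $H^{-1}=\sum_l(1-H)^l$ through $t^b$.
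\qed
\end{proof}

In particular, $H_B=\ev_B(H_Z)$ has coefficients in $\cR$. Define
\[
H_B^\phi=\exp(\sigma(\nu_B)\log u)\,\phi(H_B),\qquad
[B',B]_\xi=\Res\bigl(H_{B'}^{-1}H_B^\phi\,\xi\bigr),
\]
where $\xi$ is one of the forms \eqref{forms}. The bracket is a noncommutative polynomial of degree at most $k$ in $B'$ and $\sigma(B)$. Differentiation gives
\begin{equation}\label{Hphi}
dH_B^\phi=H_B^\phi\,\phi^*\Omega_B-p\,\sigma(\nu_B)H_B^\phi\,dt/t .
\end{equation}

\subsection{Frobenius pullback of a connection}

\begin{proposition}\label{normal}
For each $B$ there are a unique tuple $B'$ in $\fn$ and a unique $G\in1+\fn\otimes A^\dagger$ such that
\begin{equation}\label{gauge}
dG=G\,\phi^*\Omega_B-\Omega_{B'}G,\qquad G=H_{B'}^{-1}H_B^\phi .
\end{equation}
We have $G(Q)=-[B',B]_{\xi_Q}$. If $B'_{<j}$ denotes the part of $B'$ of degree less than $j$, then the degree $j$ parts satisfy
\begin{equation}\label{rec}
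\sum_i(B'_i)_j\,\Pi_{il}=\bigl([B'_{<j},B]_{\omega_l}\bigr)_j\qquad(0\le l<2g).
\end{equation}
\end{proposition}
\begin{proof}
In degree $j$, the first equation of \eqref{gauge} prescribes $dG_j+\sum_i(B_i')_j\omega_i$ in terms of lower degrees. It can therefore be solved, by Proposition~\ref{cohom}(a).

Given a solution, put $C=H_B^\phi(H_{B'}G)^{-1}$. By \eqref{Hphi},
\[
t\,dC/dt=C\nu_{B'}-p\,\sigma(\nu_B)C .
\]
The operator on the right is nilpotent and acts on each coefficient of $C$ separately. Hence the coefficient of $t^i$ vanishes for $i\ne0$, and $C$ is constant. Replacing $(B',G)$ by $(CB'C^{-1},CG)$ now gives both equations of \eqref{gauge}.

By \eqref{res}, we have $G(Q)=-[B',B]_{\xi_Q}$ and $[B',B]_{\omega_l}=0$. Modulo terms of degree greater than $j$,
\[
H_{B'}^{-1}\equiv H_{B'_{<j}}^{-1}-\sum_i(B_i')_j{\textstyle\int}\omega_i .
\]
This gives \eqref{rec}. Uniqueness follows because $\Pi$ is invertible.
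\qed
\end{proof}

We write $\Phi(B)=B'$ and $G_B=G$. By uniqueness, these are the images of $\Phi(Z)$ and $G_Z$ under $\ev_{\sigma(B)}$.

\begin{algorithm}[One Frobenius step]\label{step}\;\\
\textbf{Input:} A tuple $B$ of strictly upper triangular matrices, and $P,Q\in Y(\cO)$.\\
\textbf{Output:} $\Phi(B)$, $G_B(P)$ and $G_B(Q)$.
\begin{enumerate}
\item For $j=1,\dots,k$, solve \eqref{rec} for the $j$-th superdiagonal of $\Phi(B)$.
\item Evaluate $-[\Phi(B),B]_{\xi_P}$ and $-[\Phi(B),B]_{\xi_Q}$.
\end{enumerate}
The brackets are computed as in Proposition~\ref{bracket}.
\end{algorithm}

\subsection{Integrals between residue discs}

Suppose that $P$ and $Q$ are fixed by $\phi$, and put $T=T_{\Omega_Z}(P,Q)\in U$. Define $\sigma^{-1}$-linear operators on $U$ by
\[
\psi=\sigma^{-1}\circ\ev_{\Phi(Z)},\qquad
L(\gamma)=\sigma^{-1}(G_Z(P))^{-1}\,\psi(\gamma)\,\sigma^{-1}(G_Z(Q)).
\]
Parts (b) and (c) of Theorem~\ref{coleman} say that
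\begin{equation}\label{fixed}
L(T)=T .
\end{equation}

Let $V$ be the degree one part of $U$. We regard cohomology classes as functionals on $V$, with $\omega_i(Z_j)=\delta_{ij}$. The operator $L$ preserves the filtration by powers of $I$. Its degree-preserving part $L_0$ acts on $V^{\otimes j}$ as $F^{\otimes j}$, where
\begin{equation}\label{dual}
\sigma(\eta(F\gamma))=(\phi^*\eta)(\gamma)\qquad(\gamma\in V)
\end{equation}
for every class $\eta$. This follows from \eqref{gauge} in degree one. In particular, $F^a$ is the transpose of $(\phi^a)^*$.

The dimension of $U$ is exponential in $k$, and we use $U$ only in proofs. Given a tuple of matrices $B$, put $B^{(j)}=\Phi^j(B)$ and
\[
S_0(Q)=1,\qquad S_{j+1}(Q)=\sigma^{-j-1}\bigl(G_{B^{(j)}}(Q)\bigr)\,S_j(Q).
\]
Since $\ev_B\circ\psi=\sigma^{-1}\circ\ev_{\Phi(B)}$, induction gives
\begin{equation}\label{orbit}
\ev_B(\psi^jZ)=\sigma^{-j}(B^{(j)}),\qquad\ev_B(L^j1)=S_j(P)^{-1}S_j(Q).
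\end{equation}
So the image under $\ev_B$ of the orbit of $1$ can be computed with matrices of size $k+1$. We will recover $T$ as a linear combination of this orbit. Below, $\kappa$ is the integer supplied by Lemma~\ref{lattice}.

\begin{algorithm}[Iterated Coleman integration]\label{algo}\;\\
\textbf{Input:} Forms $\eta_1,\dots,\eta_k\in\bigoplus_i\cO\omega_i$, points $P,Q\in Y(\cO)$, and $n\ge1$.\\
\textbf{Output:} The integral $\int_P^Q\eta_1\cdots\eta_k$ modulo $p^n$.
\begin{enumerate}
\item Compute $M$, $R$ and $m$. Put $s=n+m+\kappa$ and write $z^{2gs}R(z)=\sum_jr_jz^j$.
\item Form the tuple $B$ attached to the $\eta_l$. Find the fixed points $P',Q'$ in the discs of $P,Q$, and compute $T_{\Omega_B}(P,P')$ and $T_{\Omega_B}(Q',Q)$ by power series.
\item Apply Algorithm~\ref{step} repeatedly to find $S_j(P')$ and $S_j(Q')$ for all $j\le a(2gs+D)$.
\item Return the $(0,k)$ entry of
\[
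T_{\Omega_B}(P,P')\Bigl(\frac1{R(1)}\sum_jr_j\,S_{aj}(P')^{-1}S_{aj}(Q')\Bigr)T_{\Omega_B}(Q',Q).
\]
\end{enumerate}
\end{algorithm}

\section{Precision and complexity}

We count bit operations. The $p$-adic inputs are supplied to as many digits as an algorithm requests. The notation $N^{O(1)}$ means a bound by a fixed polynomial in $N$, and all implied constants are absolute and effective.

\subsection{Precision estimates}

Write $H_Z=\sum_ih_it^i$. Regarding $u$ as a power series in $E$, we have
\begin{equation}\label{double}
H_Z^\phi=\sum_{s\ge0}\ \sum_{i\ge-2gk}E^s\,c_{s,i}\,t^{pi},
\end{equation}
where $c_{s,i}$ is the coefficient of $E^s$ in $\exp(\sigma(\nu_Z)\log u)\,u^i\,\sigma(h_i)$. By \S\ref{lift}, it is a Laurent polynomial in $x^p$ with exponents between $-s$ and $6gs$.

\begin{lemma}\label{trunc}
The term $(s,i)$ of \eqref{double} contributes nothing to the polynomial $[\cdot,\cdot]_\xi$ unless $i\le18gs+2g(k+1)$. Its contribution has valuation at least $s-O(k^2\log(2gk(s+1)))$. In particular, $v_p([\cdot,\cdot]_\xi)\ge-(gk)^{O(1)}$.
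\end{lemma}
\begin{proof}
The function $E$ has a pole of order at most $6gp$, so the term has order at least $p(i-18gs)$ in $t$. It is multiplied by $H_{B'}^{-1}\xi$, which has a pole of order at most $2g(k+1)$. This proves the first claim. It also shows that only coefficients of $H_{B'}^{-1}$ of index $O(pg(s+k))$ matter.

Lemma~\ref{local} bounds these coefficients, as well as $h_i$ and $\nu_Z$. The expansions of $\xi$ and $u^i$ are integral. The coefficients of $\log u$ through $E^s$ have valuation at least $-\log_p(s+1)$, and the exponential has at most $k+1$ terms. Finally, $E^s$ is divisible by $p^s$. The same estimates show that \eqref{double} converges in $\cR$.
\qed
\end{proof}

Let $U_\cO\subset U$ be the $\cO$-span of the words.

\begin{lemma}\label{lattice}
There is a positive integer $\kappa=(gk)^{O(1)}$, depending only on $g$ and $k$, with the following properties.
\begin{enumerate}
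\item[(a)] The elements $\Phi(Z)$ and $G_Z(Q)^{\pm1}$ have valuation at least $-\kappa$.
\item[(b)] There is a graded lattice $\cL$ with $U_\cO\subseteq\cL\subseteq p^{-\kappa}U_\cO$, stable under $L$ and $L_0$, such that $(L-L_0)\cL\subseteq p\cL$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{trunc}, we can choose $\kappa_0=(gk)^{O(1)}$ such that $v_p([\cdot,\cdot]_{\omega_l})+v_p(\Pi^{-1})\ge-\kappa_0$ for all $l$. We claim that $v_p(\Phi(Z)_j)\ge-(2j-1)\kappa_0$. A monomial on the right of \eqref{rec} contains homogeneous parts of $\Phi(Z)$ of degrees $j_1,\dots,j_r<j$, with $\sum j_i\le j$. Then $\sum(2j_i-1)\le2j-2$, and the claim follows by induction. Together with $G_Z(Q)=-[\Phi(Z),Z]_{\xi_Q}$, this gives (a). It also gives $\kappa_1=(gk)^{O(1)}$ such that $p^{\kappa_1}L$ preserves $U_\cO$.

Let $\Lambda\subset V$ be the dual of the crystalline lattice. It is $F$-stable by \eqref{dual}, and it lies between $\bigoplus_i\cO Z_i$ and $\bigoplus_ip^{-\mu}\cO Z_i$. Put $c=\kappa_1+k\mu+1$ and
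\[
\cL=\bigoplus_{j=0}^kp^{-cj}\Lambda^{\otimes j}.
\]
This is $L_0$-stable. The operator $L-L_0$ maps the $j$-th summand into the part of $p^{1-c(j+1)}U_\cO$ of degree greater than $j$, which lies in $p\cL$. This proves (b).
\qed
\end{proof}

\begin{proposition}\label{approx}
Let $s\ge0$ and $z^{2gs}R(z)=\sum_jr_jz^j$. Then
\[
R(1)\,T\equiv\sum_jr_jL^{aj}(1)\pmod{p^s\cL}.
\]
In particular, $v_p(T)\ge-m-\kappa$.
\end{proposition}
\begin{proof}
The operator $L^a$ is $K$-linear. Decompose $\cL\cap I=\cL'\oplus\cL''$, with $L^a$ invertible on $\cL'$ and topologically nilpotent on $\cL''$.

The $j$-th graded piece of $\cL'\otimes K$ is $(V')^{\otimes j}$, where $V'\subseteq V$ is the unit root subspace of $F^a$. For any square matrix $C$, the characteristic polynomial of $\Sym^jC$ annihilates $C^{\otimes j}$. This is clear for diagonalizable $C$, and follows in general by Zariski density. Thus $\prod_{|e|=j}(L^a-\alpha^e)$ kills the $j$-th graded piece. Taking the product over $j$, we see that $R(L^a)$ kills $\cL'$.

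Modulo $p$, the operator $L^a$ is a direct sum of tensor powers of an endomorphism of the $2g$-dimensional space $\Lambda/p\Lambda$. Its nilpotent part is therefore killed by its $2g$-th power. Hence $L^{2ga}\cL''\subseteq p\cL''$.

By \eqref{fixed}, we have $(1-L^a)(T-1)=L^a(1)-1\in\cL\cap I$. Since $1-L^a$ is invertible on $\cL''$, the component of $T-1$ in $\cL''\otimes K$ lies in $\cL''$. Now apply $L^{2gas}R(L^a)$ to $T=1+(T-1)$, and use \eqref{fixed} on the left.
\qed
\end{proof}

\subsection{Complexity analysis}

\begin{proposition}\label{bracket}
Let $B,B'$ be tuples of strictly upper triangular matrices of valuation at least $-N$. Then $[B',B]_\xi$ can be computed modulo $p^N$ in time $p^{1/2}(agkN\log p)^{O(1)}$.
\end{proposition}
\begin{proof}
Call a quantity \emph{small} if it is $(gkN)^{O(1)}$. Conjugating $B$ and $B'$ by the same diagonal matrix of powers of $p$, we may assume that $B$, $B'$ and $\nu=\nu_{B'}$ are integral. This costs a small number of digits.

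By Lemma~\ref{trunc}, only the terms of \eqref{double} with $s$ and $i$ small matter. Their matrix coefficients are found by truncated power series arithmetic in $x^p$ and $E$. Since
\[
E=f^\sigma(t^{-2p})-t^{-(4g+2)p}w^p,
\]
these terms combine into a sum of matrices times $t^{pb}w^{pc}$, with $|b|$ and $c$ small. By \eqref{forms}, it remains to find a small number of individual coefficients of the series
\[
W_\epsilon=\frac{w^{pc-\epsilon/2}}{1-x_0t^2}\,H_{B'}^{-1}\qquad(\epsilon=0,1),
\]
where $x_0$ is $0$ or $x_Q$. The indices needed are at most $p$ times a small number.

Put $\theta=t\,d/dt$ and $\Theta=\sum_iB_i't^{2g-1-2i}$. Lemma~\ref{local} gives
\[
\theta W_0=\lambda_0W_0+\Theta W_1+W_0\nu,\qquad
\theta W_1=\lambda_1W_1+w^{-1}\Theta W_0+W_1\nu,
\]
where $\lambda_\epsilon=(pc-\epsilon/2)\,\theta w/w+2x_0t^2/(1-x_0t^2)$. Let $\mathbf y$ be the vector of the power series $t^{2g(l'-l)}(W_\epsilon)_{ll'}$ for $l\le l'$ and $\epsilon=0,1$. The matrices $\Theta$ and $\nu$ are strictly upper triangular, $\Theta$ has a pole of order less than $2g$, and $\lambda_\epsilon(0)=0$. Hence
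\[
w(1-x_0t^2)(\theta-\Delta)\,\mathbf y=t\,C(t)\,\mathbf y .
\]
Here $\Delta$ is diagonal with entries in $\{0,2g,\dots,2gk\}$, and $C$ is a matrix over $\cO[t]$ of degree $O(gk)$.

Comparing coefficients expresses $(j-\Delta)\mathbf y_j$ in terms of the preceding $O(gk)$ coefficients of $\mathbf y$. Stack that many consecutive coefficients, ending with $\mathbf y_j$, into a vector $\mathbf Y_j$. With $\delta(j)=\prod_{l=0}^k(j-2gl)$, we obtain
\[
\delta(j)\,\mathbf Y_j=\Gamma(j)\,\mathbf Y_{j-1},
\]
where $\Gamma$ is a matrix over $\cO[j]$ of small size and degree. We compute $\mathbf Y_{2gk}$ directly.

To reach an index $j_0$, we form the products of the $\Gamma(j)$ and of the $\delta(j)$ over $2gk<j\le j_0$, and divide once at the end. The second product divides $(j_0!)^{k+1}$. Its valuation is thus at most $(k+1)j_0/(p-1)$, which is small, so a small working precision suffices.

For the products we use the method of \cite{CC}. With $h=\lfloor\sqrt{j_0}\rfloor$, form the polynomial matrix $\Gamma(j+h)\cdots\Gamma(j+1)$ by a product tree, evaluate it at $O(h)$ points by a remainder tree, and multiply the values and the $O(h)$ leftover factors. Treat $\delta$ in the same way. This needs no division in $\cO$, and takes $\softO(\sqrt{j_0})$ times a small number of ring operations.
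\qed
\end{proof}

\begin{theorem}\label{main}
Let $\eta_1,\dots,\eta_k\in\bigoplus_i\cO\omega_i$ and $P,Q\in Y(\cO)$. Algorithm~\ref{algo} computes $\int_P^Q\eta_1\cdots\eta_k$ modulo $p^n$, deterministically, in time
\[
p^{1/2}\bigl(agkn(m+1)D\log p\bigr)^{O(1)}.
\]
This is bounded by each of
\[
p^{1/2}\left(an\binom{k+g}k\log p\right)^{O(1)}
\quad\text{and}\quad
p^{1/2}(an\log p)^{O(1)}(g+k)^{O(1+\min\{k,\rho\})}.
\]
\end{theorem}
\begin{proof}
On a residue disc, take $x$ or $y$, minus its value at the starting point, as parameter. The transport solves a differential equation with integral coefficients, so its $i$-th Taylor coefficient has valuation at least $-v_p(i!)\ge-i/2$. The outer factors in Step~4 are therefore integral, and $2N$ terms give them modulo $p^N$. We need only $N=n+m+\kappa$. By \eqref{orbit} and Proposition~\ref{approx}, the middle factor is $T_{\Omega_B}(P',Q')$ modulo $p^{s-m-\kappa}=p^n$. Theorem~\ref{coleman}(a) now proves correctness in exact arithmetic.

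Let $h=a(2gs+D)$ be the number of Frobenius steps. By \eqref{orbit} and Lemma~\ref{lattice}(a), all the $B^{(j)}$ with $j\le h$ have valuation at least $-hk\kappa$. The brackets have degree at most $k$, with coefficients bounded by Lemma~\ref{trunc}. On tuples of this size, an error in the input of a bracket or of \eqref{rec} is thus magnified by at most $(gkh)^{O(1)}$ digits. There are $O(kh)$ successive stages, followed by products of $O(h)$ matrices of valuation at least $-(gkh)^{O(1)}$ and one division by $R(1)$. Hence working precision $n+m+(gkh)^{O(1)}$ suffices. Proposition~\ref{bracket} gives the stated time for Steps~2--4.

In Step~1, we obtain $M$ from Algorithm~\ref{step} with $k=1$. This gives the characteristic polynomial of $(\phi^a)^*$, whose unit root factor is found by Hensel lifting. If $C$ is the companion matrix of that factor, then $R$ is the characteristic polynomial of $\bigoplus_{j=1}^k\Sym^jC$. This matrix has size $D-1$, so $R$ can be computed without divisions in polynomial time. We find $m$ by doubling the precision until $R(1)$ is nonzero.

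It remains to bound $m$. For $1\le|e|\le k$, every complex conjugate of $1-\alpha^e$ is nonzero and has absolute value at most $1+q^{k/2}\le q^k$. This also holds when $e$ ranges over multi-indices for all $2g$ eigenvalues. The product over those multi-indices is a rational integer, divisible by $R(1)$ as an algebraic integer. Hence
\[
m\le ak\binom{k+2g}k\le ak\binom{k+g}k^2 .
\]
Alternatively, each factor of $R(1)$ has degree at most $(2g)^{\min\{k,\rho\}}$ over $\Q$. Taking norms gives $m\le akD(2g)^{\min\{k,\rho\}}$. The last two bounds follow, since $D\le\binom{k+g}k$ and $D\le(g+k)^{\min\{k,\rho\}}$.
\qed
\end{proof}

\begin{remark}
The proof does not use the special shape of $B$. It computes the whole transport matrix of $\Omega_B$, in the same time, for any tuple of integral strictly upper triangular matrices of size $k+1$. The endpoints may lie in finite Weierstrass discs.
\end{remark}

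\subsection{Single integrals}

For $k=1$, too, it pays to apply Frobenius to one object at a time. Combining this with $p$-adic lifting for linear systems \cite{Dix} improves \eqref{old} directly. Since exact forms are integrated by evaluation, we consider only combinations of the $\omega_i$.

\begin{proposition}\label{single}
Let $K=\Q_p$, let $P,Q\in Y(\Z_p)$ lie in non-Weierstrass discs, and let $m=v_p(\det(1-M))$. For $c\in\Z_p^{2g}$, the integral $\int_P^Q\sum_ic_i\omega_i$ can be computed modulo $p^n$ in time
\[
\softO\bigl(pgn^2+pg^2(m+1)^2+(g^2n+g^3(m+1))\log p\bigr).
\]
\end{proposition}
\begin{proof}
Here we use Kedlaya's lift, for which $\phi(x)=x^p$. Write $\phi^*\omega_i=df_i+\sum_jM_{ij}\omega_j$. By \cite[\S3.3]{BBK}, the column $\mathbf x$ of integrals of the $\omega_i$ satisfies
\[
(1-M)\mathbf x=\mathbf b,\qquad
\mathbf b_i=f_i(Q)-f_i(P)+\int_P^{\phi P}\omega_i+\int_{\phi Q}^Q\omega_i .
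\]
By Proposition~\ref{cohom}(b) and \cite[Lemmas~2 and~3]{Ked}, there is a positive integer $\delta=O(m+\log 2g)$ such that $M$, $(1-M)^{-1}$ and $\mathbf b$ have valuation at least $-\delta$.

For an integral row vector $\mathbf v$, one can find $\mathbf vM$ and $\mathbf v\mathbf b$ modulo $p^N$ in time $\softO(pgN^2)$. Indeed, $\phi^*(\sum_i\mathbf v_i\omega_i)$ is the product of $p\sum_i\mathbf v_ix^{pi+p-1}$ with the fixed form $dx/2\phi(y)$. It has $\softO(pgN)$ terms, and we reduce it just as one basis form is reduced in \cite{Ked,BBK}. This takes $\softO(pN)$ steps on polynomials of degree $O(g)$, followed by a reduction at infinity, which amounts to integrating one Laurent series in $t$.

Use this $2g$ times, with Gaussian elimination by pivots of least valuation, to find $C\equiv(1-M)^{-1}\pmod{p^{2\delta}}$. The cost is $\softO(pg^2\delta^2+g^3\delta\log p)$; the value of $m$ is found along the way by doubling the precision.

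For $N=2^j\delta$, we now find $\mathbf v\in p^{-\delta}\Z_p^{2g}$ with $\mathbf v(1-M)\equiv c\pmod{p^N}$. If $j=0$, take $\mathbf v=cC$. Otherwise, find a solution $\mathbf v'$ modulo $p^{N/2}$. Then find a solution $\mathbf v''$ modulo $p^{N/2}$ with $c$ replaced by $p^{-N/2}(c-\mathbf v'(1-M))$, and return $\mathbf v'+p^{N/2}\mathbf v''$. The residuals cost $\softO(pgN^2)$ in total, and the $2^j$ base cases cost $\softO(g^2N\log p)$.

Since $v_p(\mathbf x)\ge-2\delta$, we have $c\,\mathbf x\equiv\mathbf v\mathbf b\pmod{p^n}$ as soon as $N\ge n+2\delta$.
\qed
\end{proof}

\section{A lower bound}

We now show that the growth of the bound in Theorem~\ref{main}, when both $g$ and $k$ are large, reflects the difficulty of the problem.

\begin{theorem}\label{hard}
Suppose that the integrals in Theorem~\ref{main} can be computed modulo $p^n$ in time polynomial in $p,a,g,k,n$. Then the permanent of matrices with entries in $\{0,1\}$ has Boolean circuits of polynomial size.
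\end{theorem}

By Valiant's theorem \cite{Val}, every function in $\#\mathrm P$ would then have such circuits, and in particular $\mathrm{NP}\subseteq\mathrm{P/poly}$. The proof uses curves whose unit roots are all very close to $1$. On such a curve an iterated integral has a large denominator, and its leading digits are given by an explicit formula.

\subsection{Curves with prescribed unit roots}

We use two published results. Achter and Pries \cite[\S5]{AP} show that for odd $p$ and $g\ge2$, the geometric $p$-adic monodromy group of the moduli stack of ordinary hyperelliptic curves is $\GL_g(\Z_p)$. Katz \cite{Katz} shows that a closed subscheme of $\mathbb A^N$ defined by $r$ equations of degree at most $d$ has total compactly supported $\ell$-adic Betti number at most $6\cdot2^r(rd+3)^{N+1}$. We apply his bound to the branches of a computation, following an idea of Ben-Or \cite{BO}.

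\begin{lemma}\label{exist}
Let $g\ge2$ and $p>2g+2$, and let $C\in\GL_g(\Z/p^h)$ have odd order. There is $a_0=(gph)^{O(1)}$ with the following property. For every even $a\ge a_0$ there is an ordinary curve $y^2=\prod_{i=1}^{2g+1}(x-x_i)$, with distinct $x_i\in\F_q$ and Jacobian $J$, such that the $q$-power Frobenius acts on $J[p^h](\overline\F_q)$ by $C$ in some basis.
\end{lemma}
\begin{proof}
Let $\mathcal S\subset\mathbb A^{2g+1}_{\F_p}$ be the open set of tuples $(x_i)$ giving smooth ordinary curves. Let $\mathcal Z\to\mathcal S$ be the torsor of bases of the \'etale quotient of $J[p^h]$.

Geometrically, $\mathcal S$ is a torsor over the stack of ordinary hyperelliptic curves with ordered Weierstrass points, under the connected group of substitutions $(x,y)\mapsto(c^2x+b,c^{2g+1}y)$. That stack is an $S_{2g+2}$-cover of the unordered one. By \cite{AP}, the geometric monodromy group of $\mathcal Z/\mathcal S$ is therefore normal in $\GL_g(\Z/p^h)$, and the quotient is a quotient of $S_{2g+2}$. This quotient has order prime to $p$, so elementary matrices map trivially to it. It is thus abelian, and so has order at most $2$. Hence any geometric component $\mathcal Z_0$ of $\mathcal Z$ is defined over $\F_{p^2}$ and is stable under $C$.

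Let $b(\cdot)$ denote the total compactly supported Betti number. It is unchanged by universal homeomorphisms, and is subadditive for the decomposition into an open set and its complement. Since $\mathcal Z_0$ is open and closed in the $g$-th fibre power of the \'etale quotient, we have $b(\mathcal Z_0)\le b(J[p^h]^g)$.

Stratify $J[p^h]^g$ by the degrees of the $g$ reduced divisors. Up to universal homeomorphism, each of the $(g+1)^g$ strata is a locally closed subset of an affine space, with coordinates the $x_i$ and the coefficients of the Mumford polynomials. Using the Cartier--Manin matrix and Cantor's algorithm \cite{Can}, membership in a stratum can be decided by $\tau=(gph)^{O(1)}$ field operations and zero tests. Splitting at each test cuts the stratum into at most $2^\tau$ pieces.

On each piece, introduce a variable for every intermediate result and for the inverse of every quantity found to be nonzero. This identifies the piece with a closed subset of $\mathbb A^{O(\tau)}$ defined by $O(\tau)$ equations of degree at most $2$. Katz's bound now gives $\log b(\mathcal Z_0)\le(gph)^{O(1)}$.

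Apply the trace formula and Deligne's bounds to the twist of $\mathcal Z_0$ by $C$ over $\F_q$. It has at least $q^{2g+1}(1-b(\mathcal Z_0)q^{-1/2})$ rational points. This is positive once $q>b(\mathcal Z_0)^2$, and such a point gives the required curve and basis.
\qed
\end{proof}

\subsection{Computing a permanent}

We prove Theorem~\ref{hard}. Fix the size $r\ge1$ of the matrices. Put $g=k=r+1$, and choose a prime $p$ with $2g+2<p<4g+4$. Put $N=k(3r+\kappa)$. It is essential here that $\kappa$ does not depend on $a$.

\subsubsection*{The curve.}
Set
\[
c_i=1+p^{r+i}\quad(1\le i\le r),\qquad c_g=p^{3r}-\sum_{i\le r}c_i .
\]
For $e\in\Z_{\ge0}^g$ with $1\le|e|\le k$, we have
\[
e\cdot c=\sum_{i\le r}(e_i-e_g)+\sum_{i\le r}(e_i-e_g)p^{r+i}+e_gp^{3r}.
\]
Here $|e_i-e_g|<p$, and the first sum has absolute value less than $p^2$. It follows that
\begin{equation}\label{weights}
e\cdot c=p^{3r}\ \text{ if }e=(1,\dots,1),\qquad v_p(e\cdot c)\le2r\ \text{ otherwise}.
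\end{equation}

Apply Lemma~\ref{exist} with $h=2N$ and $C=\mathrm{diag}(1+p^Nc_i)$, taking $a=r^{O(1)}$ sufficiently large. Lift the $x_i$ to $\cO$ to obtain $X$. The diagonal entries of $C$ are distinct modulo $p^{2N}$. By successive approximation of eigenvectors, Frobenius is therefore diagonalizable over $\Z_p$ on the $p$-adic Tate module of the reduction, with eigenvalues $\alpha_i\equiv1+p^Nc_i\pmod{p^{2N}}$. Thus
\begin{equation}\label{near}
1-\alpha^e\equiv-p^N\,e\cdot c\pmod{p^{2N}}.
\end{equation}

Since $\mu=0$, the crystalline lattice is $\bigoplus_i\cO\omega_i$. The \'etale part of $J[p^\infty]$ is a sum of groups of height one. By Dieudonn\'e theory, the lattice is accordingly the direct sum of lines $\cO\epsilon_1,\dots,\cO\epsilon_g$ and a summand on which $\phi^*$ is topologically nilpotent. In cohomology $\phi^*\epsilon_i=\lambda_i\epsilon_i$, where $\lambda_i\in\cO^\times$ has norm $\alpha_i$. By Hilbert's Theorem~90 for $\F_q/\F_p$, we may rescale $\epsilon_i$ by a unit so that $\lambda_i\equiv1\pmod p$. From this decomposition, \eqref{weights} and \eqref{near}, we get
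\begin{equation}\label{resolvent}
v_p\bigl((1-L_0^a)^{-1}\bigr)\ge-N-3r\qquad\text{on }I.
\end{equation}

\subsubsection*{The endpoints.}
The involution $\iota$ sends $t$ to $-t$ and $\Omega_Z$ to $\Omega_{-Z}$. Uniqueness in Proposition~\ref{normal} gives $\Phi(-Z)=-\Phi(Z)$ and $G_{-Z}=\iota^*G_Z$. So $\psi$ preserves the parity of the degree, and the linear part $G_1$ of $G_Z$ is odd under $\iota$.

Take $P=(x_1,0)$. It is fixed by $\phi$, because the unique fixed point in its disc is $\iota$-invariant. Moreover $G_1(P)=0$. Hence, for any fixed point $Q$, the part of $L^a$ which raises degrees by exactly one is
\begin{equation}\label{first}
\gamma\longmapsto L_0^a(\gamma)\,\beta,\qquad\beta=\sum_{j=0}^{a-1}F^j\sigma^{-1}(G_1(Q))\in V .
\end{equation}
We claim that $Q$ can be chosen so that every $\beta_i=\epsilon_i(\beta)$ is a unit.

Put $h_i=\phi(\int\epsilon_i)-\lambda_i\int\epsilon_i$. By \eqref{gauge} in degree one, $h_i$ is an odd element of $A^\dagger$, and $\epsilon_i(\sigma^{-1}G_1(Q))=\sigma^{-1}(h_i(Q))$. Write $\int\epsilon_i=\sum_{j>-2g}b_jt^j$. Then $jb_j\in\cO$, so $b_j\in\cO$ for $j<0$. Also $\phi(t^j)\equiv t^{pj}\pmod{pj}$, since $u\equiv1\pmod p$. The polar part of $h_i$ is therefore integral, and modulo $p$ it has order less than $2gp$. As $h_i/y$ is a power series in $x$, it is determined by this polar part, and is integral too. Now \eqref{dual} and \eqref{first} give
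\[
\beta_i\equiv\mathrm{Tr}_{\F_q/\F_p}\bigl(\bar h_i(\bar Q)\bigr)\pmod p .
\]

We have $d\bar h_i=-\bar\epsilon_i\ne0$. Suppose that $\bar h_i=\vartheta^p-\vartheta$ for a rational function $\vartheta$ over $\overline\F_q$. Then $\vartheta$ has its only pole at $\infty$, of order less than $2g$, so it is a polynomial in $x$. This makes $\bar h_i$ both even and odd, a contradiction. The Weil bound for additive character sums on curves \cite{Bom} thus applies, and bounds the sums attached to $\bar h_i$ by $O(gp\sqrt q)$. The trace therefore vanishes on a proportion $1/p+O(gp/\sqrt q)$ of $Y(\F_q)$. Since $g/p<1/2$, some $\bar Q$ makes all $g$ traces nonzero. Let $Q$ be the fixed point above it.

\subsubsection*{The leading term.}
Put $L_+=L^a-L_0^a$. It raises degrees, and $v_p(L_+)\ge-\kappa$ by Lemma~\ref{lattice}(b). Equation \eqref{fixed} gives $(1-L_0^a)(T-1)=L_+T$, so
\[
T=\sum_{s=0}^k\bigl((1-L_0^a)^{-1}L_+\bigr)^s(1).
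\]
By \eqref{resolvent}, the terms with $s<k$ have valuation at least $-(k-1)(N+3r+\kappa)$. By the choice of $N$, they vanish modulo $p^r$ after multiplication by $p^{kN+3r}$. In the term $s=k$, each $L_+$ must raise the degree by exactly one, so it acts by \eqref{first}. Therefore
\[
p^{kN+3r}\int_P^Q\epsilon_{i_1}\cdots\epsilon_{i_k}\equiv
p^{kN+3r}\prod_{j=1}^k\frac{\alpha_{i_1}\cdots\alpha_{i_{j-1}}\,\beta_{i_j}}{1-\alpha_{i_1}\cdots\alpha_{i_j}}\pmod{p^r}.
\]

Suppose that $i_1,\dots,i_r\le r$ and $i_k=g$. By \eqref{near}, the $j$-th denominator is $-jp^N(1+O(p^r))$ for $j\le r$. By \eqref{weights}, the last denominator is $-p^{N+3r}(1+O(p^r))$ if $i_1,\dots,i_r$ are distinct, and has valuation at most $N+2r$ otherwise. Modulo $p^r$, the right side is thus $(-1)^k\beta_1\cdots\beta_g/r!$ in the first case and $0$ in the second.

Given an $r\times r$ matrix $A$ with entries in $\{0,1\}$, put $\eta_l=\sum_{i\le r}A_{li}\epsilon_i$ for $l\le r$, and $\eta_k=\epsilon_g$. By multilinearity,
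\[
p^{kN+3r}\int_P^Q\eta_1\cdots\eta_k\equiv(-1)^k\,\frac{\beta_1\cdots\beta_g}{r!}\,\per(A)\pmod{p^r}.
\]
The coefficient of $\per(A)$ is a unit, and $0\le\per(A)\le r!<p^r$. So the integral modulo $p$ determines the permanent.

The parameters $p,a,g,k,N$ are polynomially bounded in $r$. The data $K$, $f$, $P$, $Q$, $\epsilon_i$ and $\beta_i$ depend only on $r$, and only polynomially many of their digits are needed. Building these digits into a circuit proves Theorem~\ref{hard}.
\qed

\begin{remark}
These integrals have valuation at least $-kN-3r$, so the difficulty is not caused by the size of the output. For $k=g$, Theorem~\ref{main} gives time $2^{O(g)}(pan)^{O(1)}$. The proof above shows that replacing $2^{O(g)}$ by $2^{o(g)}$ would give circuits of size $2^{o(r)}$ for the $r\times r$ permanent.
\end{remark}

\section{Future directions}

\subsection{The exponents}

We have not optimized the exponents in Theorem~\ref{main}, and the algorithm has not been implemented. For $k=1$, the algorithm of \cite{Best} has the same exponent of $p$ and is preferable where it applies. We do not know whether this exponent can be lowered for general iterated integrals in positive genus.

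\subsection{Hardness over $\Q_p$}

The reduction in Theorem~\ref{hard} is nonuniform, because Lemma~\ref{exist} does not construct its curves. It also needs the degree of $K$ to grow. The theorem therefore leaves open whether there is an algorithm polynomial in $p,g,k,n$ for curves over $\Q_p$ itself.

\subsection{Other curves and other poles}

Proposition~\ref{approx} uses little about the curve beyond its Frobenius eigenvalues. The hyperelliptic model enters mainly through the explicit lift and the expansions at one puncture. It would be useful to have versions of Proposition~\ref{bracket} for general curves and for several punctures, which would allow integrands of the third kind.

\end{document}
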